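\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cost}{\mathrm{cost}}

\title{Asymptotically Optimal Codes for Deletions Mixed with\\ Many Substitutions or Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary BCH code of length $n$ corrects $s$ substitutions with about $s\log n$ redundant bits. This matches the sphere-packing bound and is half of what the Gilbert-Varshamov argument gives. If the code must also correct even one deletion, all known codes lose this factor of two: the best upper bound for $t$ deletions and $s$ substitutions has leading term $(2s+2t-1)\log n$. We show that the loss is not necessary. The following codes exist for all $1\le t\le s\le n$.
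\begin{itemize}
\item Binary codes correcting $t$ insertions or deletions \emph{and} $s$ substitutions with redundancy $(\sqrt s+\sqrt{2t})^2\log n+O(s\log\log n)$.
\item Codes over any fixed alphabet correcting $t$ insertions or deletions \emph{and} $s$ adjacent transpositions with redundancy $(s+O(\sqrt{st}))\log n+O(s\log\log n)$.
\item Binary codes correcting $t$ insertions or deletions of $1$'s \emph{and} $s$ insertions or deletions of $0$'s with redundancy $(s+O(\sqrt{st}))\log n+O(s\log\log n)$.
\end{itemize}
Consequently, the optimal redundancy in all three models is $(1+o(1))s\log n$ whenever $t=o(s)$ and $s=n^{o(1)}$. The proofs are probabilistic. They use correlated sampling to give confusable strings a common noisy copy, which limits the damage that a loss of synchronization can do.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much redundancy does one worst-case error cost? For a constant number of errors in a string of length $n$, sphere packing says at least $\log n$ bits per error. The greedy Gilbert-Varshamov (GV) argument says at most $2\log n$. The lower value is the right one for binary substitutions, by BCH codes~\cite{Hoc59,BR60}. It is also the right one for adjacent transpositions (see~\cite{BM10}) and for a single deletion~\cite{Lev65}.

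In applications such as DNA-based storage these errors occur together, and the optimal codes for the separate errors do not combine. Gabrys, Guruswami, Ribeiro, and Wu~\cite{GGRW21} studied the most basic mixtures of deletions with substitutions and transpositions. Among other results, they showed that one deletion \emph{or} one transposition costs $(1+o(1))\log n$ bits. For $t$ deletions \emph{and} $s$ substitutions or transpositions, however, the known bounds remain close to the GV bound. Explicit codes with redundancy about $2(s+t)\log n$ were found only recently~\cite{BHVW26,GSY26,XC26}. To our knowledge, the best existential bound is En Gad's~\cite{EG26}, which for fixed $s$ and $t$ is
\begin{equation}\label{eq:known}
(2s+2t-1)\log n+O_{s,t}(\log\log n).
\end{equation}
As far as these results can tell, one deletion doubles the price of every substitution.

We prove that it does not. As long as insertions and deletions (\emph{indels}) are a small fraction of the errors, the sphere-packing bound is asymptotically attainable. We describe three instances of this statement next. In all of them $1\le t\le s\le n$, the errors may occur anywhere and in any order, and the implied constants are absolute. In particular, $s$ and $t$ may grow with $n$.

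\subsection{Codes for $t$ deletions \emph{and} $s$ substitutions}

Our main result recovers the redundancy of BCH codes in the presence of indels.

\begin{thm}\label{thm:sub}
There is a binary code of length $n$ correcting $t$ indels and $s$ substitutions with redundancy at most
\[
(\sqrt s+\sqrt{2t})^2\log n+O(s\log\log n).
\]
More generally, suppose that some $q$-ary code of length $n$ has redundancy $R$ and Hamming distance greater than $2(s+\sqrt{2st}+s/\log n)$. Then there is a $q$-ary code of length $n$ correcting $t$ indels and $s$ substitutions with redundancy at most
\[
R+(2t+\sqrt{2st})\log n+O(s\log(q\log n)).
\]
\end{thm}

For one deletion and $s$ substitutions, the coefficient of $\log n$ drops from $2s+1$ to $s+O(\sqrt s)$. The theorem improves on~\eqref{eq:known} for all fixed $s\ge 10t$. Its second part transfers any Hamming-metric code to the mixed setting. Over the $4$-ary DNA alphabet, for example, BCH codes give $(3/2+o(1))s\log n$ bits when $t=o(s)$. The proof is in Section~\ref{sec:sub}.

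\subsection{Codes for $t$ deletions \emph{and} $s$ adjacent transpositions}

Gabrys, Yaakobi, and Milenkovic~\cite{GYM18} constructed binary codes for one deletion and $s$ adjacent transpositions with redundancy about $(2s+1)\log n$. Wang, Vu, and Tan~\cite{WVT23} obtained the coefficient $s^++s^-+1$ for one deletion when the two directions of transposition have separate budgets $s^+$ and $s^-$. For $s$ unrestricted transpositions this is again $2s+1$, as is~\eqref{eq:known}. We asymptotically halve this coefficient, over every fixed alphabet and with more deletions allowed.

\begin{thm}\label{thm:trans}
For every $q\ge2$ there is a $q$-ary code of length $n$ correcting $t$ indels and $s$ adjacent transpositions with redundancy at most
\[
(s+4\sqrt{st}+2t)\log n+O(s\log(q\log n)).
\]
\end{thm}

This improves on~\eqref{eq:known} for all fixed $s\ge18t$. The proof is in Section~\ref{sec:trans}.

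\subsection{Binary codes for deletions of mostly one symbol}

The frequent errors may themselves be indels. Levenshtein~\cite{Lev65b} showed that about $s\log n$ bits suffice for $s$ indels that all involve the same prescribed symbol. We are not aware of a general bound better than~\eqref{eq:known} once the other symbol can be deleted too.

\begin{thm}\label{thm:zero}
There is a binary code of length $n$ correcting $t$ indels of $1$'s and $s$ indels of $0$'s with redundancy at most $(s+O(\sqrt{st}))\log n+O(s\log\log n)$.
\end{thm}

The proof is in Section~\ref{sec:zero}. In each of the three models, sphere packing forces redundancy at least $s\log(n/s)-O(s)$ (Appendix~\ref{app:lower}). This gives the following corollary.

\begin{cor}
Let $n\to\infty$ with $t=o(s)$ and $s=n^{o(1)}$. The optimal redundancy is $(1+o(1))s\log n$ for binary codes in the models of Theorems~\ref{thm:sub} and~\ref{thm:zero}, and for codes over any fixed alphabet in the model of Theorem~\ref{thm:trans}.
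\end{cor}

Our results have two limitations. Like~\eqref{eq:known}, they are existential, and we give no efficient encoder or decoder. They also give no improvement when $t$ is close to $s$, so they do not settle the case of unrestricted deletions.

\subsection{Other related work}

Codes for one deletion and one substitution were studied in~\cite{SWWY20,SG24}, and their list-decodable variants in~\cite{GGRW21,SCN22}. Song, Polyanskii, Cai, and He~\cite{SPCH20} used a BCH precode to get explicit codes for one deletion and $s$ substitutions with redundancy about $(3s+4)\log n$. Theirs is the closest earlier use of BCH codes for this problem that we know. For deletions alone, Alon, Bourla, Graham, He, and Kravitz~\cite{ABGHK24} improved the size of GV codes by a logarithmic factor, before the polynomial improvement in~\cite{EG26}.

Our codes have two layers. The first confines the effect of the indels, and the second is a standard sketch. This plan follows the error-locating code of~\cite[Section 5]{GGRW21}, although our first layer works differently. It is based on correlated sampling~\cite{Bro97,KT02,Hol09}. Using such sampling to cut a metric space into cells with small boundary is familiar from padded decompositions~\cite{CKR05} and from the foams of Kindler, O'Donnell, Rao, and Wigderson~\cite{KORW08}.

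\section{Preliminaries}

\subsection{Notation and conventions}

Logarithms are in base $2$, and $n$ is larger than an absolute constant. We write $[n]=\{1,\dots,n\}$ and $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. For an interval of integers $I=[i,j]$, both $x_I$ and $x[i:j]$ denote the substring $x_i\cdots x_j$. The redundancy of $\cC\subseteq\Sigma^n$ is $n\log q-\log|\cC|$ bits.

We will work with strings that do not resemble their own shifts.

\begin{defn}[Aperiodic string]
A string $x$ of length $n$ is \emph{aperiodic} if for every $\delta\ge1$ and every interval $I\subseteq[n-\delta]$,
\[
|\{i\in I:x_i=x_{i+\delta}\}|\le\tfrac34|I|+3\log n.
\]
\end{defn}

\begin{lem}\label{lem:aperiodic}
Let $X_1,\dots,X_n$ be independent, and suppose that none of them takes any single value with probability more than $1/2$. Then $X$ is aperiodic with probability at least $1-n^{-5}$.
\end{lem}
\begin{proof}
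Fix $\delta$ and a nonempty $I$, and reveal $X$ from left to right. Given the symbols before position $i+\delta$, the event $X_{i+\delta}=X_i$ has probability at most $1/2$. The count is therefore stochastically dominated by a binomial variable with parameters $|I|$ and $1/2$. By Hoeffding's inequality and $(a+b)^2\ge4ab$, it is too large with probability at most
\[
\exp\bigl(-2(|I|/4+3\log n)^2/|I|\bigr)\le e^{-6\log n}\le n^{-8}.
\]
There are at most $n^3$ choices of $\delta$ and $I$.
\end{proof}

\subsection{Error models and codes}

An adjacent transposition swaps two consecutive symbols. A code \emph{corrects} $t$ errors of one kind and $s$ errors of another if no string can be obtained from two distinct codewords, using at most $t$ errors of the first kind and at most $s$ of the second on each.

We measure the $s$ frequent errors by a metric $\rho$ of one of the following two forms. Each comes with a notion of the \emph{type} of a string.
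\begin{itemize}
\item A \emph{letter metric} is $\rho(x,x')=\sum_i d(x_i,x'_i)$, where $d$ is an integer-valued metric on $\Sigma$. The Hamming and $\ell_1$ metrics are examples. The type of a string is its length.
\item The \emph{Kendall metric} $\rho(x,x')$ is the least number of adjacent transpositions turning $x$ into $x'$. The type of a string is its vector of symbol counts.
\end{itemize}
In both cases $\rho$ is finite for strings of the same type, and we set $\rho=\infty$ otherwise. The type determines the length. If a string is split into two subsequences, its type is the sum of their types.

Let $x,x'\in\Sigma^n$ have the same type. We call $i\in\{0,\dots,n\}$ a \emph{cut} of $(x,x')$ if $x[1:i]$ and $x'[1:i]$ have the same type. Consecutive cuts $i<j$ delimit a \emph{block} $B=[i+1,j]$, whose \emph{cost} is $\rho(x_B,x'_B)$. A block is \emph{active} if its cost is positive. For the Hamming metric, the active blocks are just the positions where $x$ and $x'$ differ.

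\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item[(i)] If $w,w'$ have the same type and $z,z'$ have the same type, then $\rho(wz,w'z')=\rho(w,w')+\rho(z,z')$. In particular, $\rho(x,x')$ is the total cost of the blocks of $(x,x')$.
\item[(ii)] A block of cost $a$ has length at most $a+1$. Hence an inactive block is a single position at which the strings agree, and an active block of cost $a$ has length at most $2a$.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims are immediate for letter metrics. For the Kendall metric, match the $k$-th occurrence of each symbol in one string with its $k$-th occurrence in the other. A transposition changes the number of inversions of this matching by at most one. If there is an inversion, then there is one between adjacent distinct symbols, and a transposition removes it. So $\rho$ equals the number of inversions. In (i), the matching sends $w$ to $w'$ and $z$ to $z'$, so the inversions add up. For (ii), the transpositions turning $x_B$ into $x'_B$ must act across each of the $|B|-1$ interior boundaries of $B$, since an unused boundary would be a cut.
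\end{proof}

\begin{defn}[Close strings]
Strings $x,x'\in\Sigma^n$ are \emph{$(t,s)$-close} if one can delete equally many symbols from both, at most $t$ from each, so that the remaining strings $y,y'$ satisfy $\rho(y,y')\le2s$.
\end{defn}

This relation is reflexive and symmetric, and it contains all confusable pairs.

\begin{lem}\label{lem:close}
Suppose that $x,x'\in\Sigma^n$ can be turned into the same string by at most $t$ indels and at most $s$ substitutions each. Then they are $(t,s)$-close in the Hamming metric. The same holds for adjacent transpositions and the Kendall metric.
\end{lem}
\begin{proof}
Reversing the errors applied to $x'$, we can turn $x$ into $x'$ by at most $2t$ indels and at most $2s$ other errors. The lengths are equal, so at most $t$ of the indels are deletions. Follow the original symbols of $x$ through this process, where a substitution changes the value of a symbol but not its identity. At least $n-t$ of them are never deleted. Let $y$ and $y'$ be the strings formed by these survivors at the start and at the end. An indel does not change the string of survivors, and any other error changes it by at most one error of the same kind. Hence $\rho(y,y')\le2s$.
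\end{proof}

\subsection{A sketch for the $\ell_1$ metric}

In place of BCH codes we use the classical power-sum sketch~\cite{Var73,GS80}, which serves all three models.

\begin{lem}\label{lem:sketch}
For all integers $n,r\ge1$ there is a map $h$ on $\mathbb Z^n$ with at most $(2r+2)(2\max\{n,r\})^r$ values such that $h(z)\ne h(z')$ whenever $0<\|z-z'\|_1\le2r+1$.
\end{lem}
\begin{proof}
Take a prime $p$ with $\max\{n,r\}<p\le2\max\{n,r\}$. Let $h(z)$ consist of $\sum_i z_i\bmod(2r+2)$ and of $\sum_i i^kz_i\bmod p$ for $k\in[r]$. Suppose that $h(z)=h(z')$ and $\|z-z'\|_1\le2r+1$. Then the entries of $z-z'$ sum to zero. Its positive and negative parts therefore describe two disjoint multisets in $[n]\subseteq\mathbb F_p$ of the same size, which is at most $r$. Their first $r$ power sums agree, so by Newton's identities they are the roots of the same polynomial. Being equal and disjoint, both are empty, and $z=z'$.
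\end{proof}

For $r=O(n)$, keeping the most common value of $h$ costs at most $r\log n+O(r)$ bits of redundancy.

\section{Confining the effect of indels}\label{sec:confine}

All of our codes come from the following theorem. It gives a large set of strings inside which $t$ indels do no more harm than about $\sqrt{st}$ additional errors of the frequent kind.

\begin{thm}\label{thm:confine}
Let $\rho$ be a letter metric or the Kendall metric. Put $\kappa=2$ if $\rho$ is the Hamming metric and $\kappa=4$ otherwise. Let $1\le t\le s$, and let $\cV\subseteq\Sigma^n$ be a nonempty set of aperiodic strings. Then there is $\cW\subseteq\cV$ with
\[
\log|\cV|-\log|\cW|\le(2t+\sqrt{\kappa st})\log n+O(s\log(q\log n))
\]
such that all $(t,s)$-close strings $x,x'\in\cW$ satisfy
\[
\rho(x,x')\le2\bigl(s+\sqrt{\kappa st}+s/\log n\bigr).
\]
\end{thm}

For the rest of this section, \emph{close} means $(t,s)$-close.

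\subsection{One deletion as a motivating example}

We begin with an informal account for binary substitutions, $t=1$, and constant $s$. Two close strings differ by $2s$ substitutions and by a shift of the window between two deleted positions. Shifting a typical window of length $\ell$ changes about $\ell/2$ bits. Already for $\ell=4s$ this doubles the Hamming distance, and with it the cost of a BCH code. We would like to rule out such shifts with $o(s)\log n$ bits, which is far too few to correct the substitutions that accompany them.

Give each string $x$ a \emph{reference} $c$ by flipping every bit independently with probability about $n^{-1/K}$. Typically no window of length $O(\log n)$ receives more than about $K$ flips. Two strings with the \emph{same} reference then differ in at most about $2K$ places in each such window. If they are also close and aperiodic, the shifted window must be short, and their Hamming distance is at most about $2s+2K$.

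It remains to make close strings choose the same reference. A substitution changes the probability of any reference by a factor of only about $n^{1/K}$. So the reference distributions of the roughly $n^{2s+2}$ strings close to $x$ all fit under one function of total mass about $n^2\cdot n^{2s/K}$. Correlated sampling then gives agreement on a subset whose density is about the inverse of this mass. Adding a BCH code, we pay
\[
(2+2s/K)\log n+(s+K)\log n
\]
bits, and the best choice is $K=\sqrt{2s}$.

\subsection{Construction of the set $\cW$}

We now turn to the formal argument. Fix the real parameters
\begin{equation}\label{eq:params}
K=\min\{\sqrt{\kappa s/t},\,\log n\},\quad A=48\log n,\quad v=2(32nA)^{1/K},\quad u=4q^2(A+1)v.
\end{equation}
Note that $K\ge1$ and $\log u=(\log n)/K+O(\log(q\log n))$. For $x\in\Sigma^n$, define a distribution on references $c\in\Sigma^n$ by
\[
P_x(c)=\frac{u^{-\rho(x,c)}}{Z_x},\qquad Z_x=\sum_{c\in\Sigma^n}u^{-\rho(x,c)}.
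\]
It is supported on the strings with the same type as $x$.

Let $\cJ$ be the family of subsets of $[n]$ that are unions of at most $t$ intervals. For $J\in\cJ$, let $\rho_J(x,c)$ be the total cost of the blocks of $(x,c)$ that meet $J$. We say that $c$ is \emph{good for $x$} if it has the same type as $x$ and
\begin{equation}\label{eq:good}
\rho_J(x,c)\log v\le t\log(4nA)+\frac{3|J|}{A}\qquad\text{for all }J\in\cJ.
\end{equation}
We need three lemmas, which are proved in Sections~\ref{sec:mass}, \ref{sec:good}, and~\ref{sec:common}.

\begin{lem}\label{lem:mass}
For every $x\in\Sigma^n$,
\[
\sum_{c\in\Sigma^n}\ \max_{x'\text{ close to }x}P_{x'}(c)\le M,\qquad\text{where }M=(n+1)^{2t}(2q)^{6s}u^{\kappa s}.
\]
\end{lem}

\begin{lem}\label{lem:good}
For every $x\in\Sigma^n$, a reference drawn from $P_x$ is good for $x$ with probability at least $1/2$.
\end{lem}

\begin{lem}\label{lem:common}
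Suppose that $x$ and $x'$ are close, $x$ is aperiodic, and some $c$ is good for both. Then $\rho(x,x')\le2s+2Kt+2s/\log n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:confine}]
Give $\Sigma^n\times[0,1]$ the product of counting measure and Lebesgue measure, and define
\[
R_x=\{(c,\theta):0\le\theta<P_x(c)\},\qquad R_x^+=\bigcup_{x'\text{ close to }x}R_{x'}.
\]
The set $R_x$ has measure $1$. It is contained in $R_x^+$, which has measure at most $M$ by Lemma~\ref{lem:mass}.

Draw an infinite sequence of independent uniform points of $\Sigma^n\times[0,1]$. Each $x\in\cV$ \emph{selects} the first point that falls in $R_x^+$. This point exists almost surely and is uniform in $R_x^+$. Put $x$ in $\cW$ if its selected point $(c,\theta)$ lies in $R_x$ and $c$ is good for $x$. By Lemma~\ref{lem:good}, this happens with probability at least $1/(2M)$. We may therefore fix a sequence for which $|\cW|\ge|\cV|/(2M)$. By~\eqref{eq:params},
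\begin{align*}
\log(2M)&\le(2t+\kappa s/K)\log n+O(s\log(q\log n))\\
&\le(2t+\sqrt{\kappa st})\log n+O(s\log(q\log n)).
\end{align*}

Let $x,x'\in\cW$ be close. The point selected by $x$ lies in $R_x\subseteq R_{x'}^+$, so it comes no earlier than the point selected by $x'$. By symmetry the two points coincide. Their first coordinate is good for both $x$ and $x'$. Lemma~\ref{lem:common} and $Kt\le\sqrt{\kappa st}$ now give the bound on $\rho(x,x')$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mass}}\label{sec:mass}

Suppose that $\rho(x',\widetilde x)\le2s$. The triangle inequality gives $u^{-\rho(x',c)}\le u^{2s}u^{-\rho(\widetilde x,c)}$ for all $c$, and also $Z_{x'}\ge u^{-2s}Z_{\widetilde x}$. For the Hamming metric we even have $Z_{x'}=Z_{\widetilde x}$. In all cases, then,
\[
P_{x'}(c)\le u^{\kappa s}P_{\widetilde x}(c)\qquad\text{for all }c.
\]
So it suffices to find at most $(n+1)^{2t}(2q)^{6s}$ strings $\widetilde x$ such that every $x'$ close to $x$ is within distance $2s$ of one of them.

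Let $x'$ be close to $x$, with remaining strings $y'$ and $y$. Call a block $B$ of $(y,y')$ \emph{split} if, in $x'$, some deleted symbol lies between two symbols of $y'_B$. (For letter metrics no block is split.) Let $\widetilde y$ agree with $y'$ on the split blocks and with $y$ on all other blocks. Form $\widetilde x$ from $\widetilde y$ by putting the deleted symbols of $x'$ back at the positions they have in $x'$. Then $\widetilde x$ and $x'$ differ only on the unsplit blocks, each of which occupies consecutive positions of $x'$. Hence $\rho(x',\widetilde x)\le\rho(y',y)\le2s$.

Split blocks have length at least $2$, so they are active and have total length at most $4s$ by Lemma~\ref{lem:blocks}. Given $x$, the string $\widetilde x$ is determined by the following data.
\begin{itemize}
\item The deleted positions in $x$ and in $x'$. There are at most $(n+1)^{2t}$ choices.
\item The locations of the split blocks. If a deleted symbol of $x'$ is the first to split some block, record how many symbols of that block lie on each side of it. For any other deleted symbol of $x'$, record two zeros. These are at most $2t$ non-negative integers with sum at most $4s$, so there are at most $\binom{4s+2t}{2t}\le2^{6s}$ choices.
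\item The deleted symbols of $x'$ and the symbols of $y'$ in the split blocks. There are at most $q^{t+4s}\le q^{6s}$ choices.
\end{itemize}
Multiplying these bounds proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}

We use a Peierls-type argument. Fix $x$. A \emph{patch} is a pair $(B,w)$, where $B\subseteq[n]$ is an interval, $w\ne x_B$ has the same type as $x_B$, and $(x_B,w)$ has a single block. Its cost is $\rho(x_B,w)$, and the cost of a set of patches is the sum of their costs. By Lemma~\ref{lem:blocks}(ii), the number of patches of cost $a\ge1$ whose interval contains a given position is at most
\begin{equation}\label{eq:patches}
(a+1)^2q^{a+1}\le(4q^2)^a.
\end{equation}

A reference $c$ determines the set $F(c)$ of patches $(B,c_B)$, where $B$ ranges over the active blocks of $(x,c)$. Fix any set $F$ of patches. If $F\subseteq F(c)$, then replacing $c_B$ by $x_B$ on the intervals of $F$ lowers $\rho(x,c)$ by $\cost(F)$, by Lemma~\ref{lem:blocks}(i). This replacement is injective on $\{c:F\subseteq F(c)\}$. Therefore
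\[
\Pr_{c\sim P_x}[F\subseteq F(c)]\le u^{-\cost(F)}.
\]

For $J\in\cJ$, let $\cF_J$ be the set of patches whose interval meets $J$, so that $\rho_J(x,c)=\cost(F(c)\cap\cF_J)$. Sum over the possible values of $F(c)\cap\cF_J$, and then use~\eqref{eq:patches} and $4q^2v/u=1/(A+1)$. This gives
\begin{align*}
\mathbb E\bigl[v^{\rho_J(x,c)}\bigr]&\le\sum_{F\subseteq\cF_J}(v/u)^{\cost(F)}=\prod_{f\in\cF_J}\bigl(1+(v/u)^{\cost(f)}\bigr)\\
&\le\exp\Bigl(|J|\sum_{a\ge1}(A+1)^{-a}\Bigr)=e^{|J|/A}.
\end{align*}
Each $J\in\cJ$ is a disjoint union of at most $t$ intervals, so
\[
\mathbb E\Bigl[\sum_{J\in\cJ}e^{-2|J|/A}v^{\rho_J(x,c)}\Bigr]\le\sum_{J\in\cJ}e^{-|J|/A}\le\Bigl(1+n\sum_{\ell\ge1}e^{-\ell/A}\Bigr)^t\le(2nA)^t.
\]
By Markov's inequality, with probability at least $1/2$ the sum inside the expectation is at most $2(2nA)^t\le(4nA)^t$. Then so is each of its terms. Taking logarithms and using $2\log e<3$ gives~\eqref{eq:good}.\qed

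\subsection{Proof of Lemma~\ref{lem:common}}\label{sec:common}

Let $D,D'\subseteq[n]$ be the positions deleted from $x,x'$ to obtain $y,y'$, so that $|D|=|D'|\le t$ and $\rho(y,y')\le2s$. We first find a set $J\in\cJ$ outside of which $x$ and $x'$ are synchronized. We then show that $J$ is small and contributes little to $\rho(x,x')$.

\paragraph{The unsynchronized positions.}
Call $i\in\{0,\dots,n\}$ \emph{balanced} if the symbols deleted from $x[1:i]$ and those deleted from $x'[1:i]$ form strings of the same type. Clearly $0$ is balanced. So is $n$, because $x$ and $x'$ both have the type of $c$, and $y$ has the type of $y'$. If $i\notin D\cup D'$, then $i$ is balanced exactly when $i-1$ is. Put
\[
U=D\cup D'\cup\{i\in[n]:i\text{ is not balanced}\}.
\]
Let $[i,j]$ be a maximal interval in $U$. By the preceding remarks, $i-1$ and $j$ are balanced and $i\in D\cup D'$. So $[i,j]$ contains equally many elements of $D$ and of $D'$, and at least one of each. Hence $U\in\cJ$.

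The indices that are cuts of both $(x,c)$ and $(x',c)$ divide $[n]$ into intervals, which we call \emph{segments}. Let $J$ be the union of the segments that meet $U$. Then $J\in\cJ$ as well. Define
\[
\Delta=\rho_J(x,c)+\rho_J(x',c).
\]

\paragraph{Bounding the distance in terms of $\Delta$.}
On each segment $S$, the strings $x_S$, $c_S$, and $x'_S$ have the same type. By Lemma~\ref{lem:blocks}(i), we have $\rho(x,x')=\sum_S\rho(x_S,x'_S)$. By the triangle inequality through $c_S$, the segments inside $J$ contribute at most $\Delta$.

Now let $S=[i,j]$ be a segment outside $J$. It contains no deleted position, and both $i-1$ and $j$ are balanced. With $a=|D\cap[j]|=|D'\cap[j]|$, we get
\[
x_S=y[i-a:j-a],\qquad x'_S=y'[i-a:j-a].
\]
The indices $i-1$ and $j$ are cuts of $(x,x')$. Subtracting the types of the deleted symbols shows that $i-1-a$ and $j-a$ are cuts of $(y,y')$. Thus $[i-a,j-a]$ is a union of blocks of $(y,y')$, and different segments give disjoint unions. The segments outside $J$ therefore contribute at most $\rho(y,y')$, and
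\begin{equation}\label{eq:dist}
\rho(x,x')\le2s+\Delta.
\end{equation}

\paragraph{Bounding the size of $J$.}
For $i\in[n]\setminus D'$, let $k(i)$ be the position in $y'$ of the symbol $x'_i$, and let $\sigma(i)$ be the position in $x$ of the symbol $y_{k(i)}$. Call $i\in J\setminus D'$ \emph{quiet} if $i$ lies in no active block of $(x,c)$ or $(x',c)$, and $k(i)$ lies in no active block of $(y,y')$. By Lemma~\ref{lem:blocks}(ii), all but at most $t+2\Delta+4s$ positions of $J$ are quiet. A quiet position satisfies
\begin{equation}\label{eq:quiet}
x_i=c_i=x'_i=y'_{k(i)}=y_{k(i)}=x_{\sigma(i)}.
\end{equation}

We claim that $\sigma(i)\ne i$ for every quiet $i$. Suppose instead that $\sigma(i)=i$. Then $i\notin D\cup D'$, and the undeleted symbols of $x[1:i]$ and $x'[1:i]$ form $y[1:k(i)]$ and $y'[1:k(i)]$. Since $i$ is quiet, $i$ is a cut of $(x,x')$ and $k(i)$ is a cut of $(y,y')$. Subtracting types shows that $i$ is balanced, so $i\notin U$. But $\{i\}$ is a block of both $(x,c)$ and $(x',c)$, so it is a segment. As it lies in $J$, it must meet $U$. This contradiction proves the claim.

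Break the index set of $y$ and $y'$ wherever a symbol was deleted from $x$ or from $x'$. This divides $[n]\setminus D'$ into at most $2t+1$ intervals, on each of which $\sigma(i)-i$ is constant. Intersecting them with the maximal intervals of $J$ gives at most $3t$ nonempty intervals $I$. If the shift on $I$ is zero, then $I$ has no quiet position. Otherwise $I$ has at most $\frac34|I|+3\log n$ quiet positions. This follows from~\eqref{eq:quiet} and the aperiodicity of $x$, applied to $I$ for a positive shift and to $\sigma(I)$ for a negative one. Altogether,
\[
|J|\le\tfrac34|J|+9t\log n+t+2\Delta+4s,
\]
and so
\begin{equation}\label{eq:J}
|J|\le8\Delta+16s+40t\log n.
\end{equation}

\paragraph{Bounding $\Delta$.}
Add the inequalities~\eqref{eq:good} for $x$ and $x'$, and substitute~\eqref{eq:J} and $A=48\log n$:
\[
\Delta\log v\le2t\log(4nA)+\frac{\Delta+2s}{\log n}+5t\le2t\log(32nA)+\Delta+\frac{2s}{\log n}.
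\]
We have $\log v-1=\log(32nA)/K$, and this is at least $1$ because $K\le\log n$. It follows that $\Delta\le2Kt+2s/\log n$. Together with~\eqref{eq:dist}, this proves the lemma.\qed

\section{Code constructions}\label{sec:codes}

We now combine Theorem~\ref{thm:confine} with a code for the frequent errors alone.

\subsection{Indels and substitutions}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $\cV$ be the set of aperiodic strings in $\Sigma^n$. By Lemma~\ref{lem:aperiodic}, it has redundancy at most $1$. Apply Theorem~\ref{thm:confine} with the Hamming metric to get $\cW$. By Lemma~\ref{lem:close}, any two confusable strings in $\cW$ have Hamming distance at most $2\lambda$, where $\lambda=s+\sqrt{2st}+s/\log n$.

For $q=2$, take the map $h$ of Lemma~\ref{lem:sketch} with $r=\lfloor\lambda\rfloor$, and let $\cC$ be a largest subset of $\cW$ on which $h$ is constant. An integer that is at most $2\lambda$ is at most $2r+1$, so no two distinct strings in $\cC$ are confusable. The redundancy of $\cC$ is at most
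\[
(2t+\sqrt{2st}+\lambda)\log n+O(s\log\log n)=(\sqrt s+\sqrt{2t})^2\log n+O(s\log\log n).
\]

For general $q$, let $\cC_0$ have redundancy $R$ and Hamming distance greater than $2\lambda$. A uniformly random translate of $\cC_0$ modulo $q$ has the same distance and contains each string with probability $2^{-R}$. So some translate meets $\cW$ in at least $2^{-R}|\cW|$ strings. This intersection is the required code.
\end{proof}

\subsection{Indels and adjacent transpositions}\label{sec:trans}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Apply Theorem~\ref{thm:confine} with the Kendall metric to the same set $\cV$. By Lemma~\ref{lem:close}, any two confusable strings in $\cW$ have the same type and Kendall distance at most $2\lambda$, where now $\lambda=s+2\sqrt{st}+s/\log n$.

We pass to the $\ell_1$ metric through inversion vectors, as is done for permutations in~\cite{BM10}. List the $n$ symbols of $x$ in increasing order of value, breaking ties by position. Let $\phi(x)\in\mathbb Z^n$ record, for each of them, the number of strictly larger symbols that precede it in $x$. Transposing two distinct adjacent symbols changes exactly one entry of $\phi(x)$, and changes it by one. Moreover, $\phi(x)$ and the type of $x$ determine $x$, since we can insert the symbols in decreasing order of value. So distinct confusable $x,x'\in\cW$ satisfy
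\[
0<\|\phi(x)-\phi(x')\|_1\le2\lambda.
\]
Take $h$ from Lemma~\ref{lem:sketch} with $r=\lfloor\lambda\rfloor$, and let $\cC$ be a largest subset of $\cW$ on which $h\circ\phi$ is constant. This code corrects the errors. Its redundancy is at most $(2t+2\sqrt{st}+\lambda)\log n+O(s\log(q\log n))$, which is the claimed bound.
\end{proof}

\subsection{Indels of mostly one symbol}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $m=\lfloor n/2\rfloor+1$. A binary string of length $n$ with $m-1$ ones can be written uniquely as $0^{z_1}10^{z_2}1\cdots10^{z_m}$. We call the $m$ possibly empty runs of $0$'s its \emph{gaps}, and $z$ its \emph{gap vector}. Put $q=\lceil4\log n\rceil$, and let $\cV\subseteq\Sigma^m$ consist of the gap vectors that are aperiodic and have all entries below $q$.

To estimate $|\cV|$, take independent $X_1,\dots,X_m$ with $\Pr[X_i=k]=2^{-k-1}$ for $k\ge0$. Each gap vector has probability $2^{-n-1}$, and there are $\binom{n}{\lfloor n/2\rfloor}\ge2^n/(n+1)$ of them. By Lemma~\ref{lem:aperiodic} and a union bound, $X$ fails to be aperiodic or has an entry of at least $q$ with probability at most $m^{-5}+n^{-3}$. Hence
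\[
|\cV|\ge\frac{2^n}{n+1}-2^{n+1}(m^{-5}+n^{-3})\ge\frac{2^n}{2n+2}.
\]

Suppose that strings $x,x'$ with gap vectors $z,z'\in\cV$ are confusable. They have the same weight, so $x$ can be turned into $x'$ by at most $t$ deletions of $1$'s, at most $t$ insertions of $1$'s, and at most $2s$ indels of $0$'s. Regard the two ends of the string as $1$'s that are never deleted. Call a gap of $x$ \emph{intact} if the two $1$'s around it survive and have no $1$ between them in $x'$. Each deleted $1$ spoils at most two gaps, and each inserted $1$ spoils at most one more. So all but at most $3t$ gaps are intact. The intact gaps correspond, in order, to gaps of $x'$, and their lengths change by at most $2s$ in total. Thus $z$ and $z'$ are $(3t,s)$-close in the $\ell_1$ metric, and hence also $(3t,s+3t)$-close.

Apply Theorem~\ref{thm:confine} to $\cV$, with length $m$, the $\ell_1$ metric, and parameters $(3t,s+3t)$. Since $t\le\sqrt{st}$, this costs $O(\sqrt{st})\log n+O(s\log\log n)$ bits. In the resulting set, the gap vectors of confusable strings have $\ell_1$ distance at most $2r$, for an integer $r=s+O(\sqrt{st})+O(s/\log n)$. Fixing the sketch of Lemma~\ref{lem:sketch} separates them and costs $r\log n+O(s)$ more bits. The restriction to $\cV$ costs $\log n+O(1)$ bits, which is absorbed in the term $O(\sqrt{st})\log n$.
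\end{proof}

\section{Open problems}

We close with three questions.
\begin{itemize}
\item For one deletion and $s$ substitutions, the optimal coefficient of $\log n$ is now known to within $O(\sqrt s)$. Is it exactly $s+1$ for every $s$?
\item Can the same redundancy be achieved with polynomial-time encoding and decoding? The sampling in the proof of Theorem~\ref{thm:confine} takes exponential time. For fixed $s$ and $t$, the ideas of~\cite{BHVW26,GSY26,XC26} may help if references can be chosen efficiently.
\item Our method needs the frequent errors to be of a single kind. Is the sphere-packing bound asymptotically attainable for comparable numbers of substitutions and transpositions, or for comparable numbers of deleted $0$'s and $1$'s? The second case would be a step toward Levenshtein's problem of correcting many unrestricted deletions.
\end{itemize}

\appendix

\section{The sphere-packing bound}\label{app:lower}

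We recall why redundancy $s\log(n/s)-O(s)$ is necessary in each of our three models, even for $t=0$. The bound is trivial for $s>n/8$, so assume that $s\le n/8$.

Call $x\in\Sigma^n$ \emph{rich} if $x_{2i-1}\ne x_{2i}$ for at least $n/8$ values of $i$. By Hoeffding's inequality, all but a $2^{-\Omega(n)}$ fraction of the strings are rich. Choose $s$ of these unequal pairs in a rich string. Depending on the model, change the first symbol of each chosen pair, transpose each chosen pair, or insert a $0$ after the $1$ in each chosen pair. Different choices of pairs give different strings, so we obtain at least $(n/(8s))^s$ outputs. They lie in $\Sigma^n$ in the first two models and in $\{0,1\}^{n+s}$ in the third.

Distinct codewords have disjoint sets of outputs. So every code has density at most $2^{-\Omega(n)}+(16s/n)^s$. For any $C>0$ we have $(Cs/n)^s\ge e^{-n/(eC)}$, so the density is at most $2(Cs/n)^s$ for a large enough absolute constant $C$. Taking logarithms gives the bound.

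\end{document}
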